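\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Gravitational form factors of the pseudoscalar nonet and an exact $D$-term sum rule in the three-flavor NJL model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the gravitational form factors of all nine pseudoscalar mesons in closed form in the three-flavor Nambu--Jona-Lasinio model at mean-field order. The result holds for arbitrary quark masses and includes the Kobayashi--Maskawa--'t~Hooft interaction and pseudoscalar--axial-vector mixing. It implies the sum rule $D(0)=-1+\frac13\,dm^2/d\lambda$, where $m$ is the meson mass and $\lambda$ is a constant added to the squared Dirac operator. In the minimal model, the sum rule expresses the kaon $D$-term through its sigma terms and gives $D(0)>-1$ for all positive quark masses. With the parameters of Liu and Abuki we obtain $D_K(0)=-0.83$, instead of the reported $-0.688$. The kaon--pion difference comes almost entirely from the larger meson mass, and little from the inequality of the constituent masses. Axial mixing reduces this difference and can reverse its sign, while the anomaly places the $\eta'$ below $-1$ in the chiral limit. We also find the large-momentum behavior of $D(t)$ and show that the model has no finite central pressure.
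\end{abstract}

\maketitle

\section{Introduction}

The coupling of a spin-zero hadron to the energy--momentum tensor (EMT) is described by two gravitational form factors (GFFs), $A(t)$ and $D(t)$~\cite{Pagels,PS}. Translation invariance fixes $A(0)=1$. The $D$-term $D(0)$ measures the internal stress and is not a conserved charge. For a Goldstone boson it equals $-1$~\cite{NS}, and the first correction in the quark masses involves low-energy constants that do not appear in the flat-space chiral Lagrangian~\cite{DL,HS}.

The kaon is the natural place to study this correction. Its GFFs have been computed with continuum Schwinger-function methods~\cite{Xu}, dispersion relations~\cite{Cao,LiuD}, and light-front Hamiltonians~\cite{Sain}. Kawaguchi, Tanaka, and Tanaka treated the whole nonet at tree level in the linear sigma model, where the mesons are pointlike~\cite{KTT}.

In the Nambu--Jona-Lasinio (NJL) model the mesons are composite. Freese and Clo\"et constructed its conserved EMT for two flavors and identified the role of scalar exchange in the soft-pion theorem~\cite{FC}. Sultan \emph{et al.} computed the GFFs of equal-mass pseudoscalars numerically in a closely related contact model, and proposed that $D(0)$ lies between $-1$ and $-1/3$~\cite{Sultan}. Meg\'ias, Ruiz Arriola, and Salcedo obtained the gravitational low-energy constants from a derivative expansion of the curved-space heat kernel~\cite{MRS}. Most recently, Liu and Abuki computed the kaon GFFs numerically~\cite{LA}. They found $D_K(0)=-0.688$ and attributed the difference from the pion to the unequal constituent masses. Their calculation omits the Kobayashi--Maskawa--'t~Hooft (KMT) interaction. It also omits the pseudoscalar--axial-vector mixing generated by their Lagrangian, which is of the same order in $1/N_c$ as the terms retained.

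In this work, we remove both restrictions and solve the problem analytically. We start from the covariant heat-kernel action, as in Ref.~\cite{MRS}, but expand in neither momenta nor quark masses. The main results are the form factors in Eqs.~\eqref{A} and \eqref{D} and the sum rule in Eq.~\eqref{sumrule}, which obtains the $D$-term from the meson mass equation alone. The sum rule reproduces two independent numerical results of Ref.~\cite{Sultan} to all quoted digits, and it revises the kaon value of Ref.~\cite{LA}.

Section~\ref{sec:njl} sets up the model and its bound states. Section~\ref{sec:grav} derives the coupling of the quarks to the graviton. Section~\ref{sec:gff} contains the form factors, the sum rule, and their consequences. Section~\ref{sec:sum} summarizes the results and their limitations.

\section{NJL framework and pseudoscalar bound states}\label{sec:njl}

We consider the Lagrangian
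\begin{align}
\mathcal L_{\rm NJL}={}&\bar\psi(i\slashed\partial-\hat m)\psi
+G_\pi\sum_{a=0}^8\left[(\bar\psi\lambda_a\psi)^2+(\bar\psi i\gamma_5\lambda_a\psi)^2\right]
-G_1(\bar\psi\gamma^\mu\gamma_5\psi)^2\nonumber\\
&-G_\rho\sum_{a=1}^8\left[(\bar\psi\gamma^\mu\lambda_a\psi)^2+(\bar\psi\gamma^\mu\gamma_5\lambda_a\psi)^2\right]
-G_D\sum_\pm\det\bar\psi(1\pm\gamma_5)\psi ,
\end{align}
with $\hat m=\mathrm{diag}(m_u,m_d,m_s)$, $G_\pi>0$, and the other couplings nonnegative. The couplings are normalized so that the gap equation and pole condition agree with those used in Ref.~\cite{LA}. We call $G_\rho=G_1=G_D=0$ the minimal model. This is the truncation in which the kaon was treated there.

At mean-field order, that is, in the Hartree and ladder approximations, the bosonized Euclidean action is~\cite{ER,RA,MRS}
\begin{equation}
S=\frac{N_c}{2}\int\frac{d\tau}{\tau}\,\rho(\tau)\,\mathrm{Tr}\,e^{-\tau\Omega}
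+\int\!\sqrt g\;W(\Phi-\hat m)+S_{va},
\qquad \Omega=\mathcal D^\dagger\mathcal D .
\label{action}
\end{equation}
Here $\mathcal D=\slashed\nabla+i\slashed v+i\slashed a\gamma_5+\Phi$, the matrix $\Phi$ contains the scalar and pseudoscalar fields, and $S_{va}$ is the mass term of the spin-one fields. The potential $W$ is the Legendre transform of
\begin{equation}
\mathcal V(C)=2G_\pi\,\tr\, C^\dagger C+G_D(\det C+\det C^\dagger).
\end{equation}
The weight $\rho\geq0$ is any bounded function with compact support in $(0,\infty)$. The sharp window of Ref.~\cite{LA} is $\rho=1$ on $[\Lambda_{\rm UV}^{-2},\Lambda_{\rm IR}^{-2}]$. The phase of the quark determinant contains a Levi-Civita tensor, which cannot be saturated in the amplitudes needed below.

All loops reduce to the functions
\begin{equation}
J_n(X)=\kappa\int d\tau\,\rho(\tau)\,\tau^{n-1}e^{-\tau X},\qquad
\kappa=\frac{N_c}{4\pi^2},\qquad J_n'=-J_{n+1}.
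\end{equation}
For constituent masses $M_f>0$, let $c_f(M)=\partial W/\partial M_f$. The definition of $W$ and the gap equation give, respectively,
\begin{equation}
M_f=m_f+4G_\pi c_f+2G_Dc_gc_k,\qquad c_f=M_fJ_{-1}(M_f^2),
\label{gap}
\end{equation}
where $f,g,k$ are distinct flavors.

In a pseudoscalar state the axial field is longitudinal, $a_\mu=\partial_\mu\theta$. We remove it from the quark loop by writing
\begin{equation}
\Phi=U(M+\sigma+i\gamma_5\pi)U,\qquad U=e^{i\gamma_5\theta}.
\end{equation}
Under this rotation $\Omega$ changes by a unitary transformation, so the heat trace does not depend on $\theta$. The rotation also generates a vector field proportional to $[\theta,\partial\theta]$, whose mass term is of fourth order in the meson amplitude. To the order needed, $\theta$ therefore appears only in $W$ and in the axial mass term.

We take $\pi(x)=\hat\pi e^{ipx}+\hat\pi^\dagger e^{-ip'x}$, and likewise for $\theta$, and keep the terms bilinear in the incoming and outgoing amplitudes. The axial mass term gives $u\,p\cdot p'$, where
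\begin{equation}
u=\frac{\tr\,\hat\theta_8^\dagger\hat\theta_8}{4G_\rho}+\frac{|\tr\,\hat\theta|^2}{18G_1}
\end{equation}
and $\hat\theta_8$ is the traceless part. A component of $\hat\theta$ is absent if its coupling vanishes. Expanding $U$ to second order, the potential gives
\begin{align}
\omega(M)={}&\sum_{f\neq g}\frac{|\hat P_{fg}|^2}{G_{fg}}
+\sum_{f,g}\hat P_{ff}^*(\mathcal P^{-1})_{fg}\hat P_{gg}\nonumber\\
&-\sum_{f,g}(c_f+c_g)\left[2\,\mathrm{Re}\,\hat\theta_{fg}^*\hat\pi_{fg}+(M_f+M_g)|\hat\theta_{fg}|^2\right].
\label{omega}
\end{align}
Here $\hat P_{fg}=\hat\pi_{fg}+(M_f+M_g)\hat\theta_{fg}$ and $\mathcal P_{ff}=4G_\pi$. For $f\neq g$, $G_{fg}=4G_\pi+2G_Dc_k$ and $\mathcal P_{fg}=-2G_Dc_k$.

Only flavor-diagonal $\sigma$ will be needed. The quark loop is then evaluated with $\Omega=-\partial^2+M^2+V$, where
\begin{equation}
V=2M\sigma-\slashed\partial\sigma+\sigma^2+V_\pi+i\gamma_5[\sigma,\pi]+\pi^2,
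\qquad V_\pi=i\gamma_5[M,\pi]-i(\slashed\partial\pi)\gamma_5 .
\label{V}
\end{equation}
Let $p^2=p'^2=-s$, $\Delta=p'-p$, and $Q^2=\Delta^2=-t$. We write $\bar x=1-x$, $\bar y=1-y$, and $\av{\cdots}=\int_0^1dx\int_0^1dy\,(\cdots)$, and define
\begin{gather}
\delta_{fg}=M_f-M_g,\qquad \mu_{fg}=s-\delta_{fg}^2,\qquad n_{fg}=|\hat\pi_{fg}|^2+|\hat\pi_{gf}|^2,\nonumber\\
X_{fg}=xM_f^2+\bar xM_g^2-x\bar xs,\qquad
Y_{fg}=X_{fg}+x^2y\bar yQ^2,\qquad Y_f=M_f^2+y\bar yQ^2 .
\end{gather}
The Duhamel expansion of $e^{-\tau\Omega}$ leaves a Gaussian momentum integral. For distinct vertices in a given cyclic order, it multiplies one quarter of their Dirac trace by
\begin{equation}
\begin{array}{ll}
-\frac12J_{-1}(M_f^2)&\text{for a tadpole},\\
\frac12\av{J_0(X_{fg})}\ \text{ or }\ \frac12\av{J_0(Y_f)}\quad&\text{for a bubble carrying $p$ or $\Delta$},\\
-\frac12\av{xJ_1(Y_{fg})}&\text{for a triangle with $\Delta$ entering flavor $f$}.
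\end{array}
\label{rules}
\end{equation}
The two meson vertices combine, per unit $|\hat\pi_{fg}|^2$, into
\begin{equation}
V_\pi V_\pi=\delta_{fg}^2+\slashed p\slashed p'+i\delta_{fg}\slashed\Delta,
\qquad \delta_{fg}^2+p\cdot p'=-\mu_{fg}-\tfrac12Q^2 .
\label{VV}
\end{equation}
The opposite ordering of the incoming and outgoing mesons has $\slashed p'\slashed p$ in place of $\slashed p\slashed p'$.

At $p=p'$ these rules give the inverse meson propagator as the Hermitian form
\begin{equation}
\mathcal K(s)=\omega-su-\frac12\sum_{f,g}n_{fg}\left[J_{-1}(M_f^2)+\mu_{fg}\av{xJ_0(X_{fg})}\right].
\label{K}
\end{equation}
A meson of mass $m$ is a null vector $(\hat\pi,\hat\theta)$ of $\mathcal K(m^2)$, assumed simple in its flavor channel. Diagonal amplitudes describe the $\pi^0$, $\eta$, and $\eta'$, including their mixing. The normalization $-\mathcal K'(m^2)=1$ reads
\begin{equation}
1=u+\frac12\sum_{f,g}n_{fg}\av{xJ_0(X_{fg})+\mu_{fg}x^2\bar xJ_1(X_{fg})}.
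\label{norm}
\end{equation}

For an open-flavor meson with flavors 1 and 2, set $M_+=M_1+M_2$, $m_+=m_1+m_2$, $\delta=\delta_{12}$, and $B(s)=\av{J_0(X_{12})}$. Define $z(s)$ by $2sz=(s-\delta^2)B(s)+\delta^2B(0)$. Equation~\eqref{gap} gives $c_1+c_2=(M_+-m_+)/G_{12}$, and the loop term in Eq.~\eqref{K} equals $-|\hat\pi_{12}|^2[(c_1+c_2)/M_++sz]$. Hence
\begin{equation}
\mathcal K=\frac{m_+M_+}{G_{12}}\left|\frac{\hat\pi_{12}}{M_+}+\hat\theta_{12}\right|^2
-s\left[z|\hat\pi_{12}|^2+\frac{|\hat\theta_{12}|^2}{4G_\rho}\right],
\end{equation}
whose determinant vanishes at
\begin{equation}
m^2=\frac{m_+}{G_{12}}\left[\frac{1}{M_+z(m^2)}+4G_\rho M_+\right].
\label{pole}
\end{equation}
From now on $s=m^2$.

\section{Quark--graviton coupling}\label{sec:grav}

The EMT is the response of Eq.~\eqref{action} to the metric. It is the symmetric part of the canonical tensor used in Refs.~\cite{FC,LA}, and the antisymmetric part has no matrix element between the two states of a spin-zero meson. Since the regularized action is generally covariant, the EMT is conserved. In Minkowski notation, with $P=(p+p')/2$,
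\begin{equation}
\langle p'|T^{\mu\nu}(0)|p\rangle=2P^\mu P^\nu A(t)+\tfrac12(\Delta^\mu\Delta^\nu-\Delta^2g^{\mu\nu})D(t).
\end{equation}
Our $D$ is the function called $C$ in Ref.~\cite{LA}. We isolate each form factor with a suitable polarization of a Euclidean perturbation $h\propto e^{i\Delta x}$. No four-dimensional trace of a divergent tensor is then required.

For $A$, take $g^{\mu\nu}=\delta^{\mu\nu}-he^\mu e^\nu$ with a complex vector satisfying $e^2=e\cdot\Delta=0$. The bilinear part of $\delta S$ is $-h(e\cdot P)^2A$, as comparison with a free scalar shows. At first order the volume element is unchanged and the spin connection drops out, so $\delta\mathcal D=-\frac12h\slashed e\,e\cdot\partial$. This gives
\begin{equation}
\delta\Omega=h(e\cdot\partial)^2+\tfrac12(\slashed\partial h)\slashed e\,e\cdot\partial+\tfrac12h\slashed e\,(e\cdot\partial\Phi).
\label{dA}
\end{equation}

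For $D$, let $x_\perp$ be a direction orthogonal to $p$ and $p'$, and take $g_{\perp\perp}=1+h$. No field depends on $x_\perp$. The unitary rescaling $\psi\to(1+h)^{-1/4}\psi$ removes the spin connection and leaves
\begin{equation}
\mathcal D=\mathcal D_\parallel+i\gamma_\perp q_\perp(1+h)^{-1/2},\qquad
\delta\Omega=-hq_\perp^2+\tfrac i2q_\perp(\slashed\partial h)\gamma_\perp .
\end{equation}
The term odd in the loop momentum $q_\perp$ integrates to zero, and $q_\perp^2$ averages to $1/(2\tau)$. The local terms change only through $\sqrt g=1+h/2$. Therefore
\begin{equation}
\delta S=\frac12\int h\,\mathcal L,\qquad
\mathcal L(x)=\frac{N_c}{2}\int\frac{d\tau}{\tau}\rho(\tau)\,\tr\langle x|e^{-\tau\Omega}|x\rangle+W+\mathcal L_{va}.
\label{dD}
\end{equation}
The quark part of $\mathcal L$ follows from Eq.~\eqref{rules} by inserting the scalar vertex $-1$ and replacing $J_n$ by $J_{n-1}$.

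Denote the bilinear part of $\mathcal L$ by $\mathcal L_2$. It is proportional to $Q^2D$. A free scalar has $D=-1$ and $\mathcal L_2=p\cdot p'+m^2=-Q^2/2$, which fixes
\begin{equation}
D(t)=2\mathcal L_2/Q^2 .
\end{equation}

The graviton can also reach the meson through a neutral intermediate field. Charge conjugation excludes vector fields, and parity excludes pseudoscalar and axial fields. Only the three scalars $\sigma_f$ remain, and they do not couple to the polarization in Eq.~\eqref{dA}. By Eqs.~\eqref{gap} and \eqref{rules}, the term of $\mathcal L$ linear in $\sigma_f$ is $Q^2M_fb_f\sigma_f$, with
\begin{equation}
b_f(Q^2)=\frac{\av{J_{-1}(M_f^2)-J_{-1}(Y_f)}}{Q^2},\qquad b_f(0)=\frac16J_0(M_f^2).
\end{equation}
The inverse scalar propagator is
\begin{equation}
H_{fg}(Q^2)=\frac{\partial^2W}{\partial M_f\partial M_g}
+\mathbf 1_{fg}\left[\tfrac12(Q^2+4M_f^2)\av{J_0(Y_f)}-J_{-1}(M_f^2)\right].
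\label{H}
\end{equation}
It is positive in the minimal model. In general we assume that it is invertible at spacelike momenta, as it is in a stable vacuum.

\section{Meson gravitational form factors and mechanical structure}\label{sec:gff}

\subsection{Closed forms}

In the triangle generated by Eq.~\eqref{dA}, the conditions $e^2=e\cdot\Delta=0$ allow $e\cdot\partial$ to be replaced by its Gaussian mean $i\bar x\,e\cdot P$. We use Eq.~\eqref{VV} and $\frac14\tr(\slashed\Delta\slashed e\slashed p\slashed p')=Q^2\,e\cdot P$. Both signs reverse for the opposite ordering of the mesons. The first two vertices thus contribute
\begin{equation}
-\tfrac12h(e\cdot P)^2\sum_{f,g}n_{fg}\av{xJ_1(Y_{fg})\left[\bar x^2\left(\mu_{fg}+\tfrac12Q^2\right)-\tfrac12\bar xQ^2\right]}.
\end{equation}
Their bubbles with the vertex $\pi^2$ vanish because $e\cdot\Delta=0$. The third vertex forms a bubble with $V_\pi$, and the axial mass term gives $-hu(e\cdot P)^2$. The sum is
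\begin{equation}
\boxed{A(t)=u+\frac12\sum_{f,g}n_{fg}\av{xJ_0(X_{fg})+x\bar x\left(\bar x\mu_{fg}-\tfrac12xQ^2\right)J_1(Y_{fg})}.}
\label{A}
\end{equation}
The double sum is invariant under $(f,x)\leftrightarrow(g,\bar x)$ at $Q^2=0$, so Eq.~\eqref{norm} gives $A(0)=1$.

For $D$ we also need the scalar--meson vertex $\Gamma_f$. It has four parts: the potential, the bubble of $2M\sigma$ with $\pi^2$, the bubble of $i\gamma_5[\sigma,\pi]$ with $V_\pi$, and the triangle. The normalized trace in the triangle is $2M_f(\delta_{fg}^2+p\cdot p')+\delta_{fg}Q^2=-2M_f\mu_{fg}-M_gQ^2$. In the order listed,
\begin{equation}
\Gamma_f=\frac{\partial\omega}{\partial M_f}+\sum_gn_{fg}\av{M_fJ_0(Y_f)+\delta_{fg}J_0(X_{fg})+x\left(M_f\mu_{fg}+\tfrac12M_gQ^2\right)J_1(Y_{fg})}.
\label{Gamma}
\end{equation}
The derivative acts also on $c_f(M)$, with the amplitudes fixed. In particular, $\Gamma_f(0)=\partial\mathcal K/\partial M_f$.

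The meson induces the field $\sigma=-H^{-1}\Gamma$, and Eq.~\eqref{dD} gives
\begin{align}
\mathcal L_2={}&\omega-u\left(m^2+\tfrac12Q^2\right)+Q^2\sum_fM_fb_f\sigma_f\nonumber\\
&-\frac12\sum_{f,g}n_{fg}\av{J_{-1}(Y_f)+x\left(\mu_{fg}+\tfrac12Q^2\right)J_0(Y_{fg})}.
\end{align}
At $Q^2=0$ this is $\mathcal K(m^2)=0$. This is the cancellation between triangle and contact diagrams found in Refs.~\cite{FC,LA}. Subtracting it, we obtain
\begin{equation}
\boxed{\begin{aligned}
D(t)={}&-u+\sum_{f,g}n_{fg}\left[b_f+\av{x\mu_{fg}\frac{J_0(X_{fg})-J_0(Y_{fg})}{Q^2}-\frac x2J_0(Y_{fg})}\right]\\
&-2\sum_{f,g}M_fb_f\,(H^{-1})_{fg}\,\Gamma_g .
\end{aligned}}
\label{D}
\end{equation}
For the pion of the minimal model in the chiral limit, the two lines give $-1/3$ and $-2/3$ at $t=0$, as in Ref.~\cite{FC}.

\subsection{The $D$-term sum rule}

Replace $\Omega$ by $\Omega+\lambda$, or equivalently $\rho(\tau)$ by $\rho(\tau)e^{-\lambda\tau}$. Keep the couplings and current masses fixed, and solve the gap and pole equations again. Then every pseudoscalar meson obeys
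\begin{equation}
\boxed{D(0)=-1+\frac13\left.\frac{dm^2}{d\lambda}\right|_{\lambda=0}.}
\label{sumrule}
\end{equation}

To prove this, set $Q^2=0$ in Eq.~\eqref{D} and add Eq.~\eqref{norm}. The terms $u$ and $\av{xJ_0}$ cancel, leaving
\begin{align}
D(0)+1={}&\frac16\sum_{f,g}n_{fg}\left[J_0(M_f^2)+\mu_{fg}\av{(x^3+3x^2\bar x)J_1(X_{fg})}\right]\nonumber\\
&-\frac13\sum_{f,g}M_fJ_0(M_f^2)(H^{-1})_{fg}\Gamma_g .
\label{step}
\end{align}
We have $x^3+3x^2\bar x=x+x\bar x(x-\bar x)$. The last term is odd under $x\leftrightarrow\bar x$ and drops out of the sum. Since $\partial_\lambda J_n=-J_{n+1}$, the first line is $\frac13\partial_\lambda\mathcal K$.

Differentiating the gap equation gives
\begin{equation}
\sum_gH_{fg}(0)\frac{dM_g}{d\lambda}=-M_fJ_0(M_f^2).
\label{dM}
\end{equation}
The second line of Eq.~\eqref{step} is therefore $\frac13\sum_g(\partial\mathcal K/\partial M_g)\,dM_g/d\lambda$. Finally, $\mathcal K$ vanishes on its null vector for every $\lambda$ and is stationary with respect to that vector. With $\mathcal K'(m^2)=-1$, this implies
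\begin{equation}
\frac{dm^2}{d\lambda}=\partial_\lambda\mathcal K+\sum_g\frac{\partial\mathcal K}{\partial M_g}\frac{dM_g}{d\lambda},
\end{equation}
which establishes Eq.~\eqref{sumrule}. The argument does not use the form of $W$, so it also covers chirally invariant scalar--pseudoscalar interactions of eight or more quarks.

The sum rule has a simple interpretation. To first order, a scalar curvature $R$ multiplies the spinor heat kernel by $e^{-\tau R/12}$. With $\lambda=R/12$, Eq.~\eqref{sumrule} is the bound-state analog of $D=-1+4\xi$ for an elementary scalar with mass term $m^2+\xi R$~\cite{HS}. The soft-pion theorem follows at once, because Eq.~\eqref{pole} makes $m^2$ proportional to $m_+$ for every $\lambda$.

\subsection{Kaon $D$-term and flavor dependence}

Consider an open-flavor meson in the minimal model, with $M_1\geq M_2$. Write $\mu=\mu_{12}$ and $B'=\av{x\bar xJ_1(X_{12})}$, and define
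\begin{gather}
\epsilon_f=\frac{m_f}{4G_\pi M_f}=\frac1{4G_\pi}-J_{-1}(M_f^2),\qquad
r_f=\frac{2M_f^2J_0(M_f^2)}{\epsilon_f+2M_f^2J_0(M_f^2)},\nonumber\\
a_1=J_0(M_1^2)+\mu\av{xJ_1(X_{12})},\qquad a_2=J_0(M_2^2)+\mu\av{\bar xJ_1(X_{12})}.
\end{gather}
The pole condition is $\mu B=\epsilon_1+\epsilon_2$, and $n\equiv n_{12}=2/(B+\mu B')$. At $Q^2=0$, the matrix $H$ is diagonal with entries $\epsilon_f+2M_f^2J_0(M_f^2)$, and $\Gamma_{1,2}=n(M_{1,2}a_{1,2}\pm\delta B)$. Equation~\eqref{step} becomes
\begin{equation}
D(0)+1=\frac n6\left[(1-r_1)a_1+(1-r_2)a_2+\delta B\left(\frac{r_2}{M_2}-\frac{r_1}{M_1}\right)\right].
\label{pos}
\end{equation}
The gap equation gives $m_f\,\partial M_f/\partial m_f=M_f(1-r_f)$. The sigma terms are thus $\Sigma_f\equiv m_f\,\partial m^2/\partial m_f=M_f(1-r_f)\Gamma_f(0)$, and Eq.~\eqref{pos} is equivalent to
\begin{equation}
D(0)=-1+\frac{\Sigma_1}{6M_1^2}+\frac{\Sigma_2}{6M_2^2}
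+\frac{(M_1-M_2)^2}{3M_1M_2}\,\frac{B}{B+\mu B'} .
\label{sigma}
\end{equation}
This relation holds to all orders in the quark masses and for every weight $\rho$.

We next show that $D(0)>-1$ for the sharp window, provided that $m_+>0$, both current masses are nonnegative, and chiral symmetry is spontaneously broken, $4G_\pi J_{-1}(0)>1$. The pole condition gives $\mu>0$, so $a_f>0$. By Eq.~\eqref{pos} it suffices to prove $r_1\leq r_2$. That is, with $\epsilon(X)=1/(4G_\pi)-J_{-1}(X)$, we need $\epsilon/(XJ_0)$ to be nondecreasing wherever $\epsilon\geq0$.

Let $\eta(X)=XJ_1/J_0=-d\ln J_0/d\ln X$. This is the mean of $v$ in the measure $e^{-v}dv/v$ on $[X/\Lambda_{\rm UV}^2,X/\Lambda_{\rm IR}^2]$. It increases with $X$, because both endpoints do. Since $\epsilon'=J_0$,
\begin{equation}
\frac{d}{dX}\frac{\epsilon}{XJ_0}=\frac{XJ_0-(1-\eta)\epsilon}{X^2J_0}.
\end{equation}
This is positive if $\eta\geq1$. If $\eta<1$, the monotonicity of $\eta$ gives $J_0(X')\leq J_0(X)(X/X')^{\eta(X)}$ for $X'<X$. As $\epsilon(0)<0$, we obtain $\epsilon(X)\leq\int_0^XJ_0\leq XJ_0/(1-\eta)$, which completes the proof. In the minimal model, the lower bound proposed in Ref.~\cite{Sultan} therefore holds for arbitrary unequal masses.

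We now use the parameters of Ref.~\cite{LA}: $\Lambda_{\rm IR}=0.240$, $\Lambda_{\rm UV}=0.645$, $M_\ell=0.40$, $M_s=0.59$, and $m_K=0.469$~GeV, with $G_\pi=19.0~{\rm GeV}^{-2}$. All numbers in this paper are hand evaluations of exponential integrals, using Gauss quadrature or a small-mass series for the $x$ integral. In GeV units, and with the factor $\kappa$ removed,
\begin{gather}
J_0(M_\ell^2)=0.7116,\quad J_0(M_s^2)=0.2904,\quad \epsilon_\ell=0.0074,\quad\epsilon_s=0.0942,\nonumber\\
B=0.5534,\quad B'=0.480,\quad\av{xJ_1(X_{\ell s})}=1.665,\quad\av{\bar xJ_1(X_{\ell s})}=1.162 .
\end{gather}
These values reproduce the residue $Z_K=n/2=20.5$ of Ref.~\cite{LA}. Equation~\eqref{sigma} gives
\begin{equation}
D_K(0)=-1+\underbrace{0.012}_{\ell}+\underbrace{0.113}_{s}+\underbrace{0.044}_{\rm last\ term}=-0.83 .
\end{equation}
The pion value is $D_\pi(0)=-0.980$ (Table~\ref{tab}).

Reference~\cite{LA} reports $-0.688$ and $-0.965$. Its reduced integrands are not displayed, so we cannot identify the step responsible for the difference. The choice of $\rho$ cannot explain it. For any $\rho$, Eq.~\eqref{sigma} requires $D_\pi(0)+1=(\Sigma_u+\Sigma_d)/(6M_\ell^2)$. Up to chiral corrections this is $m_\pi^2/(6M_\ell^2)=0.020$, whereas the reported value corresponds to $0.035$.

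The physical interpretation also changes. With the same coupling and cutoffs, a meson made of two quarks of equal mass $M=0.50$~GeV has $m=0.466$~GeV and $D(0)=-0.84$. At nearly fixed meson mass, unequal constituents thus account for only about $0.01$ of the difference $D_K(0)-D_\pi(0)=0.15$.

\subsection{Axial mixing and the anomaly}

For equal masses and $G_D=0$, Eq.~\eqref{pole} reads
\begin{equation}
m^2=\frac{m_f}{2G_\pi M}\left(\frac1B+8G_\rho M^2\right)=\frac{2\epsilon}{g_AB},
\qquad g_A\equiv\frac{1}{1+8G_\rho M^2B}.
\end{equation}
Equation~\eqref{dM} gives $d\ln M/d\lambda=-r/(2M^2)$, and hence $d(M^2+\lambda)/d\lambda=1-r$. Taking the logarithmic derivative of the mass equation, we find
\begin{equation}
D(0)+1=\frac{m^2}{6M^2}\,
\frac{r(2g_A-1)B+2g_A(1-r)M^2\av{J_1}}{B+g_Am^2B'},
\qquad r=\frac{4M^2J_0}{4M^2J_0+g_Am^2B},
\label{equal}
\end{equation}
where $J_0=J_0(M^2)$ and $\av{J_1}=\av{J_1(X_{12})}$.

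This formula permits an independent test. By a Fierz transformation, the contact model of Ref.~\cite{Sultan} has $G_\rho=G_\pi/2$, so that $g_A=1-2m_fM/m^2$. Its $D$-terms were obtained from a dressed Bethe--Salpeter scattering amplitude. Table~\ref{tab} shows that Eq.~\eqref{equal} reproduces both light-quark values, including one far from the chiral limit.

\begin{table}[t]
\caption{Evaluation of Eq.~\eqref{equal} in GeV units, with $\kappa$ removed from the loop functions. The first two rows use $\Lambda_{\rm UV}=0.645$. The last two use the inputs of Ref.~\cite{Sultan}: $\Lambda_{\rm UV}=0.905$ and $m_f=0.007$, $0.17$. In all rows $\Lambda_{\rm IR}=0.240$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
&$M$&$m$&$g_A$&$J_0$&$B$&$B'$&$\av{J_1}$&$D(0)$&reported\\ \hline
$\pi$&0.400&0.138&1&0.712&0.724&0.662&3.96&$-0.980$&$-0.965$~\cite{LA}\\
$q\bar q$&0.500&0.466&1&0.451&0.540&0.471&2.70&$-0.841$&\\
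$\pi$&0.3677&0.1396&0.736&1.352&1.370&0.951&5.68&$-0.989$&$-0.989$~\cite{Sultan}\\
$\eta_s$&0.5331&0.7012&0.631&0.799&1.061&0.697&3.83&$-0.871$&$-0.871$~\cite{Sultan}
\end{tabular}
\end{ruledtabular}
\end{table}

We now restore $G_D$. To first order in the current masses, Eq.~\eqref{pole} gives $m^2=m_+J_{-1}(J_0^{-1}+8G_\rho M^2)/M$, with all functions evaluated in the three-flavor chiral limit. Define the singlet scalar curvature mass by
\begin{equation}
m_0^2=\frac{2}{J_0}\sum_gH_{fg}(0)
=4M^2-\frac2{J_0}\left[\frac1{4G_\pi+2G_Dc}-\frac1{4G_\pi+4G_Dc}\right]>0 .
\end{equation}
Then $d\ln M/d\lambda=-2/m_0^2$ and $d(M^2+\lambda)/d\lambda=1-4M^2/m_0^2$. For both the pion and the kaon, the sum rule yields
\begin{equation}
D(0)+1=\frac{m^2}{3}\left[\frac{2(2g_A-1)}{m_0^2}
+\left(1-\frac{4M^2}{m_0^2}\right)\left(g_A\frac{J_1}{J_0}-\frac{J_0}{J_{-1}}\right)\right]+\dots,
\label{small}
\end{equation}
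where the omitted terms are quadratic in the current masses.

This order corresponds to $16(L_{11}-L_{13})m^2/f^2$ in the chiral Lagrangian~\cite{DL}, whose constants were studied without the KMT term in Ref.~\cite{MRS}. At $g_A=1$, freezing the scalar ($m_0\to\infty$) reproduces the result given by Eqs.~(85) and (87) of that paper. The first term alone reproduces the linear sigma model value $2m^2/(3m_0^2)$~\cite{KTT}.

Without the anomaly, Eq.~\eqref{small} reduces to $(2g_A-1)m^2/(6M^2)$. The coupling $G_\rho=10.8~{\rm GeV}^{-2}$ listed in Ref.~\cite{LA} gives $g_A\simeq0.57$ at $M=0.40$~GeV. At fixed $M$ and $m$, it suppresses the leading departure from $-1$ by a factor of about seven. For $g_A<1/2$ and small positive quark masses with $m_s>m_\ell$, the ordering reverses to $D_K(0)<D_\pi(0)<-1$. A less negative kaon $D$-term is therefore not implied by flavor breaking alone.

The sum rule also fixes the sign of the anomaly effect for the $\eta'$. Take the chiral limit with $0<G_Dc<G_\pi$ and $m_0^2>0$. For amplitudes $\hat\pi\mathbf 1$ and $\hat\theta\mathbf 1$, Eqs.~\eqref{omega} and \eqref{K} give
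\begin{equation}
\frac{\mathcal K}{3}=F|\hat\pi+2M\hat\theta|^2-s\left[\frac B2|\hat\pi|^2+\frac{|\hat\theta|^2}{6G_1}\right],
\qquad F=\frac1{4G_\pi-4G_Dc}-\frac1{4G_\pi+2G_Dc}.
\end{equation}
The mass equation is $m_{\eta'}^2=F\,[2/B(m_{\eta'}^2)+24G_1M^2]$. As $\lambda$ increases, $M$ decreases, and with it $c$ and $F$. Since $m_0^2<4M^2$, the combination $M^2+\lambda$ also decreases, so $B$ increases at fixed $s$. The right-hand side thus has negative derivative with respect to both $\lambda$ and $s$. It follows that $dm_{\eta'}^2/d\lambda<0$, and
\begin{equation}
D_{\eta'}(0)<-1 .
\end{equation}
This sign was found for pointlike mesons in Ref.~\cite{KTT}. Here it holds for the composite state, for every $\rho$ and every $G_1\geq0$.

\subsection{Pressure distribution}

The closed forms require no extrapolation in $Q^2$. Let $\varphi(v)=\int_0^1dy\,e^{-vy\bar y}=2/v+O(v^{-2})$. For smooth $\chi$,
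\begin{equation}
\int_0^1dx\,x\,\varphi(vx^2)\chi(x)=\chi(0)\frac{\ln v}{v}+O(v^{-1}),
\end{equation}
as follows by separating $\chi(0)$ and substituting $v'=vx^2$. The estimates are uniform in $\tau$, because $\rho$ has compact support away from zero. Hence
\begin{equation}
\av{J_n(Y_f)}=\frac{2J_{n-1}(M_f^2)}{Q^2}+O(Q^{-4}),\qquad
\av{xJ_n(Y_{fg})}=J_{n-1}(M_g^2)\frac{\ln Q^2}{Q^2}+O(Q^{-2}).
\end{equation}
The loop term in Eq.~\eqref{H} therefore vanishes at large $Q^2$, and $H^{-1}$ tends to the Hessian $\mathcal V''$ with respect to the $c_f$. Also, $Q^2M_fb_f\to c_f$ and $\Gamma_f=\frac12\sum_gn_{fg}M_gJ_0(M_g^2)\ln Q^2+O(1)$. Equation~\eqref{D} gives
\begin{align}
D(t)&=-u-\alpha\,\frac{\ln Q^2}{Q^2}+O(Q^{-2}),\nonumber\\
\alpha&=\sum_{f,g}n_{fg}\left[\tfrac12J_{-1}(M_g^2)+M_gJ_0(M_g^2)\,(\mathcal V''c)_f\right]>0 .
\label{tail}
\end{align}

The Breit-frame pressure is
\begin{equation}
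p(r)=-\frac1{6\pi^2}\int_0^\infty dQ\,\frac{Q^4D(-Q^2)}{2\sqrt{m^2+Q^2/4}}\,j_0(Qr).
\end{equation}
Average it over a Gaussian centered at the origin, which replaces $j_0$ by $e^{-b^2Q^2}$. For $u=0$ the average grows as $\alpha\ln(1/b)/(6\pi^2b^2)$ when $b\to0$, and for $u>0$ it grows faster. The pressure is thus unbounded at the origin. A contact model is not physical at such distances, but the divergence shows that the finite central pressures in Ref.~\cite{LA} come from the tripole continuation used there. They are not predictions of the model.

\subsection{Mass radii}

Differentiating Eq.~\eqref{A} gives
\begin{equation}
\left.\frac{dA}{dt}\right|_{0}=\sum_{f,g}n_{fg}\av{\tfrac14x^2\bar xJ_1(X_{fg})+\tfrac1{12}\mu_{fg}x^3\bar x^2J_2(X_{fg})}.
\end{equation}
In the minimal model, with the parameters above, the slopes are $0.454$ and $0.405~{\rm GeV}^{-2}$ for the pion and kaon. The light-front radii $[4A'(0)]^{1/2}$ are $0.266$ and $0.251$~fm, close to the values $0.266$ and $0.252$~fm of Ref.~\cite{LA}. The Breit-frame mean-square radius, $6A'(0)-3[1+2D(0)]/(4m^2)$, depends on the revised $D$-term. The corresponding radii become $1.26$ and $0.43$~fm, compared with $1.24$ and $0.381$~fm.

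\section{Summary and discussion}\label{sec:sum}

We have obtained the conserved GFFs of the pseudoscalar nonet in the mean-field NJL model, with unequal quark masses, the KMT interaction, and axial mixing all included. Their forward limit obeys the exact relation $D(0)=-1+\frac13\,dm^2/d\lambda$. Once the mass equation is known, the $D$-term requires no three-point function.

In the minimal model the relation becomes a sigma-term formula. It gives $D(0)>-1$ for the sharp proper-time window, and $D_K(0)=-0.83$ for the parameters of Ref.~\cite{LA}. The kaon differs from the pion mainly because it is heavier. The bound $D(0)>-1$ does not survive in the full model: strong axial mixing violates it for the pion and kaon, and the anomaly violates it for the $\eta'$ in the chiral limit.

These results are exact within the mean-field action of Eq.~\eqref{action}, not in QCD. Gluons and meson loops are absent, and the latter supply chiral logarithms at the same chiral order as Eq.~\eqref{small}. We have treated the total EMT and have not divided it into separately nonconserved flavor parts. We have also not refitted the model with $G_\rho$ and $G_D$ both nonzero. The value $-0.83$ is thus the result of the minimal model, and the sensitivity to $g_A$ shows that such a fit should precede a quantitative comparison with lattice or dispersive results. Equations~\eqref{A}, \eqref{D}, and \eqref{sumrule} apply to any such fit without further derivation.

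\begin{thebibliography}{99}
\bibitem{Pagels} H.~Pagels, Phys. Rev. \textbf{144}, 1250 (1966).
\bibitem{PS} M.~V.~Polyakov and P.~Schweitzer, Int. J. Mod. Phys. A \textbf{33}, 1830025 (2018).
\bibitem{NS} V.~A.~Novikov and M.~A.~Shifman, Z. Phys. C \textbf{8}, 43 (1981).
\bibitem{DL} J.~F.~Donoghue and H.~Leutwyler, Z. Phys. C \textbf{52}, 343 (1991).
\bibitem{HS} J.~Hudson and P.~Schweitzer, Phys. Rev. D \textbf{96}, 114013 (2017).
\bibitem{Xu} Y.-Z.~Xu, M.~Ding, K.~Raya, C.~D.~Roberts, J.~Rodr\'iguez-Quintero, and S.~M.~Schmidt, Eur. Phys. J. C \textbf{84}, 191 (2024).
\bibitem{Cao} X.-H.~Cao, F.-K.~Guo, Q.-Z.~Li, B.-W.~Wu, and D.-L.~Yao, arXiv:2507.05375.
\bibitem{LiuD} Z.~Liu, arXiv:2608.14347.
\bibitem{Sain} A.~Sain, S.~Nair, C.~Mondal, X.~Zhao, and J.~P.~Vary, arXiv:2605.18350.
\bibitem{KTT} M.~Kawaguchi, K.~Tanaka, and M.~Tanaka, arXiv:2608.30434.
\bibitem{FC} A.~Freese and I.~C.~Clo\"et, Phys. Rev. C \textbf{100}, 015201 (2019); \textbf{105}, 059901(E) (2022).
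\bibitem{Sultan} M.~A.~Sultan, Z.~Xing, K.~Raya, A.~Bashir, and L.~Chang, Phys. Rev. D \textbf{110}, 054034 (2024).
\bibitem{MRS} E.~Meg\'ias, E.~Ruiz Arriola, and L.~L.~Salcedo, Phys. Rev. D \textbf{72}, 014001 (2005), arXiv:hep-ph/0504271.
\bibitem{LA} Z.~Liu and H.~Abuki, arXiv:2608.29848.
\bibitem{ER} D.~Ebert and H.~Reinhardt, Nucl. Phys. B \textbf{271}, 188 (1986).
\bibitem{RA} H.~Reinhardt and R.~Alkofer, Phys. Lett. B \textbf{207}, 482 (1988).
\end{thebibliography}

\end{document}
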